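\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\MC}{\mathsf{MC}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\polylog}{polylog}

\title{Tight Random-Order Streaming Bounds for Load-Balancing\\ and Vertex Expansion via Matching Contractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
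Load-balancing asks for an assignment of the clients of a bipartite graph to adjacent servers that keeps the largest server load small. Assadi, Bernstein, Langley, Lau, and Wang showed that the one-way communication needed for an $\alpha$-approximation is governed by an extremal function $\MC(n,\alpha)$, the largest number of edges in an \emph{$\alpha$-Matching-Contractor}. For streaming, their theorem gives only a lower bound, and only when an adversary orders the edges.

\medskip

We prove that the same function determines the space complexity of a single pass over a \emph{randomly ordered} stream, up to polylogarithmic factors in the space and the approximation ratio. This holds both for load-balancing and for estimating the \emph{vertex expansion} of a general graph. In particular, with $\Ot(n)$ space and random order, neither problem has an $n^{1/4-\Omega(1)}$-approximation, and both have an $n^{1/3-\Omega(1)}$-approximation.

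\medskip

The algorithm computes a subgraph that approximately preserves every vertex cut, so Matching-Contractors also determine the optimal size of such sparsifiers in general graphs. Its main ingredient is a duality theorem that replaces exponentially many violations of Hall's condition by a short list of representatives.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

An instance of \textbf{load-balancing} is a bipartite graph with clients $L$ and servers $R$. Each client must be sent to an adjacent server, and the cost is the largest number of clients sent to one server. The problem is also known as semi-matching~\cite{HLLT06}. By Hall's theorem, its optimum is determined by the set of clients with the fewest neighbors relative to its size. The corresponding parameter of a general $n$-vertex graph $G$ is its \textbf{vertex expansion}
\[
\psi(G):=\min_{0<|S|\le n/2}\frac{|N_G(S)\setminus S|}{|S|}.
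\]

We study both problems when the edges arrive in a stream that can be read once. The main case is the semi-streaming model~\cite{FKMSZ05}, which allows $\Ot(n)$ bits of memory. Edge cuts are well understood in this model: they can all be preserved within a factor $1+\eps$~\cite{BK96,AG09}. Much less is known when cuts are measured in vertices. For load-balancing, the best semi-streaming ratio lies between $n^{1/4-o(1)}$~\cite{ABLLW25} and $\Ot(n^{1/3})$~\cite{HMT26}.

The lower bound is due to Assadi, Bernstein, Langley, Lau, and Wang~\cite{ABLLW25}. They reduce the one-way communication complexity of load-balancing to the maximum density $\MC(n,\alpha)$ of graphs called $\alpha$-Matching-Contractors (Definition~\ref{def:mc}). This leaves three questions.
\begin{itemize}
\item Do upper bounds on $\MC$ give \emph{streaming algorithms}? The usual merge-and-reduce method multiplies the errors of successive sparsifications, which is too costly when each error is polynomial.
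\item Does the hardness depend on an adversarial order? For maximum matching it does. The ratio $1/2$ is optimal in adversarial order~\cite{AJX26}, while random order permits much better ratios~\cite{Ber20,FHM26}.
\item Do Matching-Contractors say anything about vertex expansion in general graphs? This direction was suggested in~\cite{ABLLW25}.
\end{itemize}

\subsection{Our Contributions}

Our main result is a characterization of both problems in random-order streams.

\begin{result}\label{res:main}
Let $1\le\alpha\le n/\polylog n$. For load-balancing, and for estimating vertex expansion, the following hold in a single pass over a random-order stream.
\begin{itemize}
\item An $\Ot(\alpha)$-approximation can be computed with $\Ot(\MC(n,\alpha))$ bits.
\item An $\alpha$-approximation requires $\widetilde\Omega(\MC(n,\alpha\cdot\polylog n))$ bits.
\end{itemize}
\end{result}

The two problems therefore have the same trade-off between space and approximation, and one algorithm attains it throughout. The known bounds on $\MC$ give the following consequence.

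\begin{result}\label{res:semi}
For every small constant $\delta>0$, an $n^{1/4-\delta}$-approximation to either problem requires $n^{1+\Omega(\delta^2)}$ bits, even in random order. Both problems have a random-order semi-streaming $\Ot(n^{1/3-\eps_0})$-approximation, where $\eps_0\approx 0.007$ is the constant of~\cite{HMT26}.
\end{result}

To our knowledge, this is the first polynomial inapproximability for load-balancing in random order, and the first for semi-streaming vertex expansion in any order. For vertex expansion the algorithm only has to output a number. The lower bound extends to matching conductance and to the spectral gap of the fastest mixing Markov chain (Remark~\ref{rem:mixing}).

\subsubsection*{Sparsifiers for All Vertex Cuts}

The algorithm outputs a \textbf{vertex-cut sparsifier} (Definition~\ref{def:sparsifier}). Such a subgraph approximately preserves the number of vertex-disjoint paths between every two sets of vertices, and continues to do so after further edges are added. Matching-Contractors are bipartite graphs of a very special form, yet they turn out to be the only obstruction to sparsifying a general graph.

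\begin{result}\label{res:sparsifier}
Every $n$-vertex graph has an $O(\alpha\log^4 n)$-vertex-cut sparsifier with $O(\MC(n,\alpha)\log^5 n)$ edges. This is optimal up to polylogarithmic factors in both parameters.
\end{result}

\paragraph{Limitations.} We do not determine $\MC$, so the optimal semi-streaming exponent is identified with an extremal quantity but is not computed. The algorithm takes exponential time, although its working memory is included in the space bound. We also do not know whether its guarantee can be matched in adversarial order.

\subsection{Previous Work}

Konrad and Ros\'en~\cite{KR13} introduced load-balancing sparsifiers. With $\Ot(n)$ bits, they obtained ratio $O(\sqrt n)$ in one pass and $O(n^{1/3})$ in one-way communication. The equivalence between sparsifiers, one-way protocols and Matching-Contractors~\cite{ABLLW25} follows the approach of Goel, Kapralov, and Khanna for matchings~\cite{GKK12}. Hoppenworth, Mahabadi, and Tarnawski~\cite{HMT26} recently obtained ratio $\Ot(n^{1/3})$ in one pass and $O(n^{1/3-\eps_0})$ in one-way communication. Their second result is proved by bounding $\MC$. Result~\ref{res:main} turns it, and any later improvement, into a random-order streaming algorithm. In general graphs, sparse certificates~\cite{NI92} preserve vertex connectivity up to $k$ with $kn$ edges, so at near-linear size they control only polylogarithmic cuts.

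Our proofs adapt several known tools.
\begin{itemize}
\item Rounding a dual solution to a Matching-Contractor comes from~\cite{ABLLW25}; we apply it to a different linear program. Filtering a random-order stream by means of a prefix is used in~\cite{Ber20}, and our analysis of it is an Occam's razor argument~\cite{BEHW87}. The reduction from general graphs uses a well-linked decomposition in the style of~\cite{CKS05}.
\item The lower bounds use a standard dual polynomial for OR~\cite{Spa08}, viewed as a pair of locally indistinguishable distributions~\cite{BIVW16}. The Fourier argument follows the hidden matching and pattern matrix methods~\cite{GKKRW07,VY11,She11}; hidden matchings were combined with induced matchings in~\cite{AKL17}. Parity gadgets hide a special matching in a random-order stream in~\cite{AB21}, and layered graphs hide permutations in~\cite{CKPSSY21}.
\end{itemize}

\subsection{Roadmap and Technical Overview}

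Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:sparsifiers} shows that a vertex-cut sparsifier solves both problems.

Section~\ref{sec:filter} contains the main idea. Suppose that we have stored a bipartite graph $H$ in which a set $X$ of clients has a very small neighborhood $Y$. We cannot afford to discard a large matching from $X$ that avoids $Y$. However, there are exponentially many such pairs $(X,Y)$, and every new edge may avoid $Y$ for one of them. We prove that it suffices to watch a few pairs, called \emph{guards}, of total size $\Ot(\MC(n,\alpha))$. Every dangerous matching, whether or not it has been seen, contains an edge that violates a guard. After a decomposition of $H$, guards also protect the vertex cuts of a general graph.

Section~\ref{sec:algorithm} gives the algorithm. The guards define a rule for discarding edges. The rule has a short description and applies to many edges of $H$. When $H$ is a random sample, it must therefore apply to many future edges too, and $O(\log^2 n)$ rules exhaust the stream.

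Section~\ref{sec:lower} proves the lower bounds. The hard instance of~\cite{ABLLW25} selects one matching of a contractor by giving every other client a private server. In random order, these edges reveal the selection almost immediately. We instead give private servers to clients of both kinds, in numbers that a short prefix cannot tell apart. For vertex expansion, we hide the selection until the stream is nearly over, and we make the answer depend on high-order correlations among edges that have already passed.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $\log$ for the base-two logarithm and $f\lesssim g$ for $f=O(g)$. The notations $\Ot$ and $\widetilde\Omega$ hide powers of $\log n$. Throughout, $n$ is sufficiently large and $\lambda:=\lceil\log n\rceil$.

\paragraph{Graphs.} Input graphs are simple and have $n$ vertices. We identify a subgraph with its edge set. For a matching $M$ in a bipartite graph, $L(M)$ and $R(M)$ are its clients and servers. In a load-balancing instance, every client has a neighbor.

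\begin{definition}[\cite{ABLLW25}]\label{def:mc}
A bipartite graph $F$ is an \textbf{$\alpha$-Matching-Contractor} if it is an edge-disjoint union of matchings $M_1,\dots,M_t$ such that, for every $i$, the set $Y_i:=N_{F\setminus M_i}(L(M_i))$ has size at most $|M_i|/\alpha$. The maximum number of edges in such a graph with $n$ clients, and any number of servers, is $\MC(n,\alpha)$.
\end{definition}

The function $\MC(n,\alpha)$ is non-increasing in $\alpha$. A single perfect matching shows that it is at least $n$. The next proposition is needed only for Result~\ref{res:semi}.

\begin{proposition}[\cite{ABLLW25,HMT26}]\label{prop:known}
For every sufficiently small constant $\delta>0$, we have $\MC(n,n^{1/4-\delta})\ge n^{1+\Omega(\delta^2)}$. There are constants $C,\eps_0>0$ such that $\MC(n,Cn^{1/3-\eps_0})\lesssim n\log^3 n$.
\end{proposition}

\subsection{Random-Order Streams}

The algorithm knows the vertex set, but not the number of edges, and reads the edges once in a uniformly random order. It computes its output from its final memory. For every input graph, it must succeed with probability at least $2/3$ over the order and its own coins. An $\alpha$-approximation to load-balancing is a valid assignment of cost at most $\alpha$ times the optimum. An $\alpha$-approximation to vertex expansion is a number in $[\psi(G),\alpha\psi(G)]$.

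In a \emph{one-way protocol}, the edges are split arbitrarily between two players. The first sends one message, and the second produces the output, again with success probability at least $2/3$.

\section{Vertex-Cut Sparsifiers}\label{sec:sparsifiers}

A \textbf{separation} of a graph $H$ is a partition $(S,Y,T)$ of its vertices, with possibly empty parts, such that no edge of $H$ joins $S$ to $T$.

\begin{definition}\label{def:sparsifier}
A set $K$ of vertex pairs is \textbf{$\gamma$-safe} for $H$ if, for every separation $(S,Y,T)$ of $H$, every matching in $K$ between $S$ and $T$ has at most $\gamma|Y|$ edges. A spanning subgraph $H$ of $G$ is a \textbf{$\gamma$-vertex-cut sparsifier} if $E(G)$ is $\gamma$-safe for $H$.
\end{definition}

Safety is preserved when edges are added to $H$. Moreover, if $H$ is a $\gamma$-vertex-cut sparsifier of $G$, then $H\cup G'$ is one of $G\cup G'$ for every $G'$.

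\begin{lemma}\label{lem:consequences}
Let $H$ be a $\gamma$-vertex-cut sparsifier of $G$, where $\gamma\ge1$ is an integer.
\begin{enumerate}
\item For all vertex sets $A,B$, the maximum number of vertex-disjoint $A$--$B$ paths in $G$ is at most $\gamma+1$ times that in $H$.
\item If $G$ is a load-balancing instance, an optimal assignment in $H$ is a $(\gamma+1)$-approximation for $G$.
\item $\psi(H)\le\psi(G)\le4\gamma\,\psi(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a separation $(S,Y,T)$ of $H$, K\H{o}nig's theorem gives a set $C$ of at most $\gamma|Y|$ vertices that covers all edges of $G$ between $S$ and $T$.

(1) Let $Y$ be a smallest set meeting all $A$--$B$ paths in $H$, and let $S$ be the set reachable from $A\setminus Y$ in $H-Y$. Then $Y\cup C$ meets all $A$--$B$ paths in $G$. Apply Menger's theorem.

(2) Suppose that a matching of $G$ covers a set $X$ of clients, and take $S=X$ and $Y=N_H(X)$. At most $|Y|$ edges of the matching end in $Y$, and at most $\gamma|Y|$ end in $T$. Hence $|X|\le(\gamma+1)|N_H(X)|$. The same holds for all subsets of $X$, so by Hall's theorem $X$ can be assigned in $H$ with load $\gamma+1$. An assignment of cost $d$ in $G$ splits into $d$ matchings, so $H$ has an assignment of cost at most $(\gamma+1)d$.

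(3) The first inequality holds because $H\subseteq G$. Let $S$ attain $\psi(H)$, and let $Y=N_H(S)\setminus S$. If $\gamma|Y|\le|S|/2$, then $S\setminus C$ has at least $|S|/2$ vertices and its outside neighbors in $G$ lie in $Y\cup C$. This gives $\psi(G)\le2(\gamma+1)\psi(H)$. Otherwise $4\gamma\psi(H)>2$, while any set of $\lfloor n/2\rfloor$ vertices shows that $\psi(G)\le2$.
\end{proof}

\section{Relating Matching-Contractors to Vertex Cuts}\label{sec:filter}

In this section and the next, fix $\alpha\ge1$ and write $m:=\MC(n,\alpha)$. We show that every graph has a safe set that contains many of its edges and has a short description.

\begin{theorem}[Filters]\label{thm:filter}
For every graph $H$ on $n$ vertices there is a set $K$ of vertex pairs, called a \textbf{filter} for $H$, such that:
\begin{enumerate}
\item $K$ is $\gamma_0$-safe for $H$, where $\gamma_0:=(1+2\alpha)(1+8\lambda^2)$;
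\item $K$ contains at least a $1/(2\lambda)$ fraction of the edges of $H$;
\item $K$ has a description of $d=O(m\log^2 n)$ bits, from which membership can be decided in $O(d)$ space without access to $H$.
\end{enumerate}
\end{theorem}

\subsection{A Linear Program for Guards}

Let $L$ and $R$ be sets of size $n$. Call a pair $P=(X,Y)$ with $\emptyset\ne X\subseteq L$ and $Y\subseteq R$ \textbf{contracting} if $|Y|\le|X|/(2\alpha)$. Its size is $|P|:=|X|$, and its set of deviating edges is $\dev(P):=X\times(R\setminus Y)$. An \textbf{escape} of $P$ is a matching of $|P|$ edges inside $\dev(P)$. No input graph appears in these definitions, so an escape may use any pairs in $L\times R$.

\begin{lemma}[Guards]\label{lem:guards}
Every family $\cP$ of contracting pairs has a subfamily $\cG$ with $\sum_{P\in\cG}|P|\lesssim m\log n$ such that every escape of every pair in $\cP$ contains an edge of $\dev(\cG):=\bigcup_{P\in\cG}\dev(P)$.
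\end{lemma}

The program in~\cite{ABLLW25} selects edges in order to hit contracting pairs. Ours selects contracting pairs in order to hit matchings. Below, $(Q,M)$ ranges over all $Q\in\cP$ and all escapes $M$ of $Q$. The primal and dual programs are
\begin{align*}
\min_{y\ge0}\ \sum_{P\in\cP}|P|\,y_P
&\quad\text{subject to}\quad \sum_{P\in\cP}|M\cap\dev(P)|\,y_P\ge|M|\quad\text{for all }(Q,M),\\
\max_{z\ge0}\ \sum_{(Q,M)}|M|\,z_{Q,M}
&\quad\text{subject to}\quad \sum_{(Q,M)}|M\cap\dev(P)|\,z_{Q,M}\le|P|\quad\text{for all }P\in\cP.
\end{align*}
The choices $y\equiv1$ and $z\equiv0$ are feasible, so the two programs have the same finite value.

\begin{claim}\label{clm:lp}
This value is at most $16m$.
\end{claim}

\begin{proof}
Let $z$ be dual feasible. The constraint for $P=Q$ gives $z_{Q,M}\le1$. Sample each $(Q,M)$ independently with probability $z_{Q,M}/4$.

Consider a sampled $(Q,M)$ with $Q=(X,Y)$. Call a client of $X$ \emph{spoiled} if some other sampled escape has an edge at this client that lies in $\dev(Q)$. By the constraint for $Q$, the expected number of spoiled clients is at most $|M|/4$. So with probability at least $1/2$ there are at most $|M|/2$ of them. In that case keep the submatching $M'\subseteq M$ on the unspoiled clients. Otherwise keep nothing from $M$.

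The kept matchings are edge-disjoint: since $M\subseteq\dev(Q)$, an edge shared with another sampled escape would spoil its client. Every edge of another kept matching that starts in $L(M')$ ends in $Y$, and $|Y|\le|M|/(2\alpha)\le|M'|/\alpha$. Hence the kept matchings form an $\alpha$-Matching-Contractor, which has at most $m$ edges. Taking expectations,
\[
m\ \ge\ \sum_{(Q,M)}\frac{z_{Q,M}}4\cdot\frac12\cdot\frac{|M|}2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guards}]
Let $y$ be primal optimal. Call $e\in L\times R$ \emph{heavy} if $\sum_{P:\,e\in\dev(P)}y_P\ge1$. The primal constraint says that this sum is at least $1$ on average over the edges of an escape, so every escape has a heavy edge.

Put each $P$ in $\cG$ independently with probability $\min\{1,y_P\ln(4n^2)\}$. A heavy edge lies outside $\dev(\cG)$ with probability at most $1/(4n^2)$. So $\dev(\cG)$ contains all heavy edges with probability at least $3/4$. By Claim~\ref{clm:lp} and Markov's inequality, the total size of $\cG$ is at most $32m\ln(4n^2)$ with probability at least $1/2$. Some outcome has both properties.
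\end{proof}

\subsection{Constructing a Filter from Guards}

In a general graph, the vertices on one side of a separation may have many neighbors on their own side. A separation therefore does not directly give a contracting pair. The following decomposition lets us restrict attention to few of these neighbors.

\begin{lemma}\label{lem:decomposition}
For every graph $H$ on $n$ vertices there are a set $W$ of \emph{terminals} and disjoint vertex sets, called \emph{clusters}, such that:
\begin{enumerate}
\item at least a $1/(2\lambda)$ fraction of the edges lie inside a cluster and have an endpoint in $W$;
\item for each cluster $C$ and each separation $(S,Y,T)$ of $H[C]$,
\[
\min\{|S\cap W|,|T\cap W|\}\le8\lambda^2|Y|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ have $B$ edges; we may assume $B\ge1$. Choose a power of two $\Delta$ such that, for at least $B/\lambda$ edges, the larger endpoint degree lies in $[\Delta,2\Delta)$. Let $W$ be the set of vertices with degree in this range, so $|W|\le2B/\Delta$.

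Start with one cluster, consisting of all vertices of degree less than $2\Delta$. While a cluster has a separation $(S,Y,T)$ violating (2), delete $Y$ and replace the cluster by $S$ and $T$. Charge the deleted vertices evenly to the terminals of the side with fewer terminals. Each of them pays less than $1/(8\lambda^2)$, and the number of terminals in its cluster at least halves. A terminal is thus charged at most $\lambda$ times, and at most $|W|/(8\lambda)$ vertices are deleted. These vertices touch at most $2\Delta|W|/(8\lambda)\le B/(2\lambda)$ edges. The rest of the chosen edges stay inside clusters, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
Apply Lemma~\ref{lem:decomposition}. Call an ordered pair $(u,v)$ of distinct vertices \emph{admissible} if $u$ and $v$ lie in the same cluster and $v\in W$. We regard ordered pairs as edges between two copies $L,R$ of the vertex set. Let $\vec H$ consist of the admissible pairs $(u,v)$ with $\{u,v\}\in H$.

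Let $\cP$ be the family of contracting pairs $P$ with $\dev(P)\cap\vec H=\emptyset$, and let $\cG\subseteq\cP$ be given by Lemma~\ref{lem:guards}. Define
\[
K:=\big\{\{u,v\} : (u,v)\text{ is admissible and }(u,v)\notin\dev(\cG)\big\}.
\]
Property (2) holds because $\vec H$ avoids $\dev(\cG)$. For property (3), list the terminals, the clusters, and the pairs in $\cG$. This takes $O(n+m\log n)$ vertex names, and $m\ge n$.

It remains to prove safety. Let $(S,Y,T)$ be a separation of $H$. It induces a separation of each cluster $C$, so one of $S\cap C$ and $T\cap C$ has at most $8\lambda^2|Y\cap C|$ terminals. Choose one such side in each cluster, and let $A$ be their union. Put $Y':=Y\cup(A\cap W)$, so that $|Y'|\le(1+8\lambda^2)|Y|$. An edge of $\vec H$ that starts in $A$ ends at a terminal of the same cluster, and it cannot cross the separation. Therefore
\begin{equation}\label{eq:closed}
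N_{\vec H}(A)\subseteq Y'.
\end{equation}

Let $M\subseteq K$ be a matching between $S$ and $T$, and orient each edge as in the definition of $K$. Each edge lies in one cluster, so it has exactly one endpoint in $A$. At most $|Y'|$ edges have their head in $A$, because heads are terminals. The other edges form a matching $M'$ whose set $X$ of tails lies in $A$ and whose heads avoid $Y'$.

Suppose that $|M'|>2\alpha|Y'|$. Then $(X,Y')$ is contracting, and it belongs to $\cP$ by~\eqref{eq:closed}. The matching $M'$ is an escape of this pair that avoids $\dev(\cG)$, contradicting Lemma~\ref{lem:guards}. Hence $|M|\le(1+2\alpha)|Y'|\le\gamma_0|Y|$.
\end{proof}

\section{A Random-Order Streaming Algorithm}\label{sec:algorithm}

\begin{theorem}\label{thm:upper}
There is a deterministic single-pass algorithm that uses $O(\MC(n,\alpha)\log^6 n)$ bits and has the following guarantee. For every $n$-vertex graph $G$, with probability $1-o(1)$ over the order of the edges, it outputs an $O(\alpha\log^4n)$-vertex-cut sparsifier of $G$ with $O(\MC(n,\alpha)\log^5n)$ edges.
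\end{theorem}

Let $d$ be the description length in Theorem~\ref{thm:filter}, and set $B:=12\lambda(d+\lambda)$. Any upper bound on $m$ can be used in place of $m$ when setting these parameters.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm 1.} Begin with no filters and an empty batch.
\begin{enumerate}
\item Discard an arriving edge if it belongs to a stored filter. Otherwise add it to the current batch.
\item When the current batch $H_j$ has $B$ edges, find a filter $K_j$ for $H_j$. Store both and open a new batch. Abort if more than $8\lambda^2$ batches have been completed.
\item At the end, output the union $H$ of all batches, including the unfinished one.
\end{enumerate}}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Approximation.} Every edge of $G\setminus H$ lies in some $K_j$. This filter is $\gamma_0$-safe for $H_j$, and hence for $H$. No edge of $H$ crosses a separation of $H$. So if the algorithm does not abort, $E(G)$ is $8\lambda^2\gamma_0$-safe for $H$.

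\emph{Space.} There are $O(\lambda^2)$ batches of $B=O(m\log^3n)$ edges, and each filter takes $d$ bits. A filter can be found by trying all $d$-bit descriptions and testing each against all separations and matchings. This needs $O(d)$ bits of working memory.

\emph{Probability of aborting.} Condition on the stream up to the moment when batch $j$ is opened. Let $U_j$ be the set of edges that have not yet arrived and lie in none of $K_1,\dots,K_{j-1}$. If $|U_j|<B$, the batch is never completed. Otherwise $H_j$ is a uniformly random $B$-subset of $U_j$.

Fix a set $K$ with $|K\cap U_j|\le|U_j|/(4\lambda)$. The Chernoff bound, which also holds for sampling without replacement~\cite{Hoe63}, gives
\[
\Pr\big[|K\cap H_j|\ge B/(2\lambda)\big]\le e^{-B/(12\lambda)}=e^{-d-\lambda}.
\]
Take a union bound over the $2^d$ descriptions. Since $|K_j\cap H_j|\ge B/(2\lambda)$, with probability at least $1-1/n$ the filter $K_j$ contains a $1/(4\lambda)$ fraction of $U_j$. In that case $|U_{j+1}|\le(1-\frac1{4\lambda})|U_j|$. After $8\lambda^2$ such steps at most $n^2e^{-2\lambda}<1$ edges remain. The algorithm thus aborts with probability at most $8\lambda^2/n$.
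\end{proof}

\section{Random-Order Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $1\le\alpha\le n/\log^{13}n$. A single-pass random-order algorithm that computes an $\alpha$-approximation to load-balancing, or to vertex expansion, must use
\[
s\ \gtrsim\ \frac{\MC(n,\alpha\log^{13}n)}{\log^{15}n}
\]
bits. The same bound holds for the message length of a one-way protocol.
\end{theorem}

\subsection{The Common Setup}\label{sec:setup}

We use three auxiliary lemmas, proved in Appendix~\ref{app:proofs}. The first puts a contractor in a convenient form.

\begin{lemma}\label{lem:normal}
Let $p\ge1$ be an integer, let $1\le\beta\le n/(4p)$, and put $N=\lceil n/p\rceil$. There is a $\beta$-Matching-Contractor with at most $N$ clients and $8N$ servers whose $t$ matchings have a common size $k\ge\beta$, such that $tk\gtrsim\MC(n,4p\beta)/(p^2\log n)$.
\end{lemma}

The second gives two distributions that agree locally, although only one of them can produce the zero string.

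\begin{lemma}\label{lem:gadget}
For every integer $q\ge1$ there are distributions $Z_0,Z_1$ on $\{0,1\}^{q^2}$ with the same marginal on every set of fewer than $q$ coordinates. The zero string has probability at least $1/\sqrt q$ under $Z_0$, and probability $0$ under $Z_1$.
\end{lemma}

The third bounds what a small memory retains about a random block of its input.

\begin{lemma}\label{lem:memory}
Let $x^{(1)},\dots,x^{(t)}$ be independent uniform bit strings, let $\Pi$ be an $s$-bit function of them, and let $i\in[t]$ be uniform and independent of them. Let $\rho$ be the density of $x^{(i)}$ given $(i,\Pi)$, relative to the uniform distribution. Then for every $D>0$,
\[
\Pr\big[\rho(x^{(i)})>2^D\big]\le\frac{s/t+1}{D}.
\]
\end{lemma}

\paragraph{Parameters.} Set
\[
q:=\lceil4\log n\rceil,\qquad w:=q^2,\qquad\eps:=\frac1{30q}.
\]
Let $F=M_1\cup\dots\cup M_t$ be given by Lemma~\ref{lem:normal} with $p=q^5$ and $\beta=\alpha q^7$. Since $4q^{12}\le\log^{13}n$ for large $n$,
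\begin{equation}\label{eq:parameters}
k\ge q^7,\qquad|Y_i|\le\frac{k}{\alpha q^7},\qquad tk\gtrsim\frac{\MC(n,\alpha\log^{13}n)}{q^{11}}.
\end{equation}
Put $\ell:=\lfloor k/w\rfloor$ and $D:=\eps^2\ell/16$. Then $D=\Theta(k/q^4)$, and in particular $D\gtrsim q^3$. For each problem we will prove
\begin{equation}\label{eq:goal}
\frac{s/t+1}{D}\ \ge\ \frac13-o(1).
\end{equation}
This gives $s\gtrsim tk/q^4$, and Theorem~\ref{thm:lower} follows from~\eqref{eq:parameters}.

\paragraph{The stream.} Both constructions choose $i\in[t]$ and $x\in\{0,1\}^{E(F)}$ uniformly and independently. For each edge $e$ of $F$, the input has one \emph{encoding edge} whose endpoints reveal $x_e$.

Every input edge occupies one of a fixed set of \emph{slots}, and each $e\in E(F)$ has its own slot. Each slot receives an independent uniform timestamp in $[0,1]$. Listing the occupied slots by time gives a uniformly random order of the input. A fixed time divides the slots into a \emph{prefix} and a \emph{suffix}.

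By averaging, we may assume that the algorithm is deterministic and succeeds with probability at least $2/3$ on our distribution. Let $\Pi$ be its memory after the prefix. We use only that $\Pi$ is an $s$-bit function of the prefix and that the output is a function of $\Pi$ and the suffix. The proof therefore also covers one-way protocols.

Let $x^{(j)}$ consist of the bits $x_e$ for those $e\in M_j$ whose slots are in the prefix. The \textbf{context} $\omega$ consists of all timestamps, the bits $x_e$ of the suffix, and all non-encoding edges of the prefix. In each construction we condition on an event of probability $1-o(1)$ that depends only on the timestamps. We then verify:
\begin{equation}\label{eq:independence}
\text{given $\omega$, the variables $i,x^{(1)},\dots,x^{(t)}$ are independent and uniform.}
\end{equation}
Given $\omega$, the memory $\Pi$ is a function of $x^{(1)},\dots,x^{(t)}$. Hence Lemma~\ref{lem:memory} applies to the density $\rho$ of $x^{(i)}$ given $(\omega,i,\Pi)$.

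\subsection{Load-Balancing}

\paragraph{The input distribution.}
\begin{itemize}
\item The clients are those of $F$. Each server $v$ of $F$ has two copies $v_0,v_1$. The encoding edge of $e=(c,v)$ joins $c$ to $v_{x_e}$.
\item Each client $c$ has $w$ private servers, with one slot for each. Independently draw $z^c\sim Z_0$ if $c\in L(M_i)$, and $z^c\sim Z_1$ otherwise. Join $c$ to its $j$-th private server if $z^c_j=1$.
\end{itemize}
This uses at most $(w+17)N\le n$ vertices, and we pad with isolated servers. The optimum is $1$: clients in $L(M_i)$ use the encoding of $M_i$, and every other client has a private edge. The prefix ends at time $\eps$.

\paragraph{Analysis.} A client has at least $q$ private slots in the prefix with probability at most $\binom wq\eps^q\le2^{-q}$. Condition on this happening to no client. By Lemma~\ref{lem:gadget}, the private edges of the prefix then have the same distribution for every $i$. They are also independent of $x$, so~\eqref{eq:independence} holds.

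Let $M^*\subseteq M_i$ consist of the edges whose slot is in the prefix and whose client has $z^c=0$. By the Chernoff bound, $|M^*|\ge\eps k/(2\sqrt q)$ with probability $1-o(1)$. Assume that this holds. A client of $M^*$ that does not use the encoding of its edge in $M_i$ must use a copy of a server in $Y_i$. In an $\alpha$-approximation there are at most $2\alpha|Y_i|\le2k/q^7\le|M^*|/4$ such clients. Thus, when the output is correct, the subscripts of the assigned servers agree with $x$ on at least three quarters of $M^*$.

Fix $\omega,i,\Pi$ and all strings $z^c$. This determines both $M^*$ and the output. Given $(\omega,i)$, the strings $z^c$ are independent of $x$, so $x^{(i)}$ still has density $\rho$. A uniform string agrees with a fixed one on three quarters of $M^*$ with probability at most $e^{-|M^*|/8}$. Hence the probability that this agreement occurs and $\rho(x^{(i)})\le2^D$ is at most
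\[
2^De^{-|M^*|/8}=o(1),
\]
since $|M^*|\gtrsim k/q^{3/2}$ and $D\lesssim k/q^4$. By Lemma~\ref{lem:memory}, the success probability is at most $(s/t+1)/D+o(1)$. This proves~\eqref{eq:goal}.

\subsection{Vertex Expansion}

An algorithm that outputs only a number could obtain it by sampling a few edges late in the stream. We therefore hide $i$ for much longer: the prefix now ends at time $1-\eps$.

\subsubsection{The Input Distribution}

\paragraph{Hidden wires.} Let $\Lambda\in[2N,4N)$ be a power of two. A Bene\v{s} network~\cite{Ben64} on $\Lambda$ tracks has $2\log\Lambda-1$ columns. Each column is a fixed pairing of the tracks, and each pair has a switch that either exchanges its two tracks or leaves them alone. Every permutation $\pi$ of the tracks is realized by some setting of the switches; fix one setting for each $\pi$.

Replace each switch by a \emph{chain} of $q/\eps^2$ consecutive switches. Set these uniformly at random, subject to having the same combined effect as the original switch. Now draw the network as a layered graph with $\Lambda$ vertices per layer. A switch contributes two parallel or two crossing edges, and an edge's slot is named by its endpoint in the earlier layer. The graph has $O(q^4)$ layers. It is a union of $\Lambda$ disjoint paths, or \emph{wires}, that join the first layer to the last according to $\pi$.

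\paragraph{The graph.} Let $g:=\lfloor\ell/2\rfloor$. In each matching of $F$, fix $w$ disjoint \emph{parts} of $\ell$ edges. Draw a uniform bit $\theta$, which the algorithm will have to find.
\begin{itemize}
\item Each client $c$ of $F$ has two copies $c_0,c_1$ in the first layer. The encoding edge of $e=(c,v)$ joins $c_{x_e}$ to the server $v$.
\item There are $g$ new vertices called \emph{hubs}. Each is joined to its own fixed set of $w$ vertices in the last layer.
\item The other vertices of the last layer, the servers of $F$, and enough new vertices to reach $n$ in total form a fixed clique.
\item Each hub $a$ receives a random edge $e_{a,j}$ from the $j$-th part of $M_i$, for every $j\in[w]$. The edges are drawn uniformly without replacement within each part, and independently across parts. The hub also draws an independent string $z^a\sim Z_\theta$. Put
\[
b_{a,j}:=x_{e_{a,j}}\oplus z^a_j\oplus1.
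\]
If $c$ is the client of $e_{a,j}$, then $\pi$ sends the copy $c_{b_{a,j}}$ to the $j$-th neighbor of $a$. The rest of $\pi$ is filled in by a fixed rule.
\end{itemize}
The chosen copy of $c$ is an endpoint of the encoding of $e_{a,j}$ exactly when $z^a_j=1$. Only $O(Nq^4)=o(n)$ vertices lie outside the clique. Let $h=O(q^6)$ be the number of vertices in a hub together with its $w$ wires.

\begin{lemma}\label{lem:gap}
If $\theta=1$, then $\psi(G)\ge1/h$. If $\theta=0$, then $\psi(G)<1/(\alpha h)$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Partition the vertices outside the clique into connected \emph{pieces}. A piece is either a hub with its wires, or a wire into the clique with its last vertex removed. Every piece has at most $h$ vertices.

Let $\theta=1$. We can assign to each piece a distinct adjacent vertex of the clique. A single wire uses its last vertex. A hub $a$ has $z^a_j=1$ for some $j$ and uses the server of $e_{a,j}$; these servers are distinct because $M_i$ is a matching. Now let $0<|S|\le n/2$. If $S$ meets the clique, it has at least $n/4$ outside neighbors. Otherwise each piece meeting $S$ supplies a distinct outside neighbor: a vertex of the piece if $S$ does not contain all of it, and the assigned clique vertex if it does. In both cases $S$ has at least $|S|/h$ outside neighbors.

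Let $\theta=0$. With probability $1-o(1)$, at least $g/(2\sqrt q)$ hubs have $z^a=0$. Let $S$ be the union of their pieces. Every edge leaving $S$ encodes an edge of $F\setminus M_i$ at a client of $L(M_i)$, and so it ends in $Y_i$. Since $g\ge k/(4w)$,
\[
\psi(G)\le\frac{2\sqrt q\,|Y_i|}{gh}\le\frac{8q^{5/2}}{\alpha q^7h}<\frac1{\alpha h}.\qedhere
\]
\end{proof}

\subsubsection{Analysis of the Input Distribution}

Condition on two events: every chain has a switch with both slots in the suffix, and every part of every matching has at most $2\eps\ell$ slots in the suffix. A chain fails with probability at most $(1-\eps^2)^{q/\eps^2}\le e^{-q}$, and a part fails with probability at most $e^{-\eps\ell/3}$. Both events therefore hold with probability $1-o(1)$.

Any proper subset of the settings in a chain is uniformly distributed, whatever the effect of the chain. So the wire edges in the prefix are independent of $\theta$, $i$, $x$, and all choices made by the hubs. This proves~\eqref{eq:independence}, and it shows that $(\omega,i,\Pi)$ is independent of $\theta$.

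Let $\Gamma$ be the list of all pairs $(e_{a,j},b_{a,j})$. It determines $\pi$, so the suffix can be generated from $\omega$, $\Gamma$ and fresh randomness. Thus the output is a randomized function of $(\omega,i,\Pi,\Gamma)$.

\begin{lemma}\label{lem:fourier}
Fix $(\omega,i,\Pi)$. The total variation distance between the distributions of $\Gamma$ for $\theta=0$ and $\theta=1$ is at most $\Pr[\rho(x^{(i)})>2^D\mid\omega,i,\Pi]+5/n$.
\end{lemma}

\begin{proof}
Replace $\rho$ by zero wherever it exceeds $2^D$. The removed mass accounts for the first term. It remains to bound the $\ell_1$ distance between the two resulting subprobability measures on $\Gamma$. We change the hubs from $Z_0$ to $Z_1$ one at a time, and show that each of the $g\le n$ changes costs at most $5/n^2$.

Consider the change at one hub. The distance can only grow if we also reveal the edges of all other hubs, the bits of $x$ on those edges, and their strings $z^a$. Fix this information. On the remaining coordinates of $x^{(i)}$, the truncated density becomes a function $\varphi$ with $0\le\varphi\le2^D$. We will average the bound over uniform values of the revealed prefix bits, and under this average $\E\varphi$ is at most $1$.

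The edges $e_1,\dots,e_w$ of our hub are independent, and $e_j$ is uniform among the at least $\ell/2$ unused edges of part $j$. For $I\subseteq[w]$, let
\[
\widehat\varphi(I):=\E_x\Big[\varphi(x)\prod_{j\in I}(-1)^{x_{e_j}}\Big],
\]
where the remaining prefix bits are uniform and the suffix bits have the values fixed by $\omega$.

For fixed $e_1,\dots,e_w$, let $\nu$ be the difference between the two measures on the hub's string $b\in\{0,1\}^w$, and let $\widehat\nu(I):=\sum_b\nu(b)\prod_{j\in I}(-1)^{b_j}$. Up to sign, $\widehat\nu(I)$ is $\widehat\varphi(I)$ times the difference between the means of $\prod_{j\in I}(-1)^{z_j}$ under $Z_0$ and $Z_1$. By Lemma~\ref{lem:gadget}, it vanishes when $|I|<q$. Cauchy--Schwarz and Parseval now give
\begin{equation}\label{eq:parseval}
\|\nu\|_1^2\le\sum_I\widehat\nu(I)^2\le4\sum_{|I|\ge q}\widehat\varphi(I)^2.
\end{equation}

Let $x,x'$ be independent copies, and let $r_j$ be the average of $(-1)^{x_e+x'_e}$ over the unused edges $e$ of part $j$. Then
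\[
\E_{e_1,\dots,e_w}\big[\widehat\varphi(I)^2\big]=\E_{x,x'}\Big[\varphi(x)\varphi(x')\prod_{j\in I}r_j\Big].
\]
Suffix edges contribute at most $4\eps$ to $r_j$, and the other terms are independent uniform signs. By Hoeffding's inequality, $\Pr[|r_j|>5\eps]\le2e^{-\eps^2\ell/4}=2e^{-4D}$. Splitting according to whether all $|r_j|\le5\eps$, we obtain
\[
\E\sum_{|I|\ge q}\widehat\varphi(I)^2
\le(\E\varphi)^2\sum_{u\ge q}\binom wu(5\eps)^u+2^{2D+w}\cdot2we^{-4D}
\le2^{1-q}(\E\varphi)^2+2^{-q}.
\]
Here we used $\binom wu(5\eps)^u\le(15q\eps)^u=2^{-u}$ for $u\ge q$, and $D\gtrsim qw$. By~\eqref{eq:parseval}, the average of $\|\nu\|_1$ over the hub's edges is at most $2^{1-q/2}(\sqrt2\,\E\varphi+1)$. Averaging over the revealed information bounds the cost of the change by $5\cdot2^{-q/2}\le5/n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Only~\eqref{eq:goal} for vertex expansion remains. By Lemma~\ref{lem:gap}, comparing the output with $1/h$ recovers $\theta$ with probability at least $2/3-o(1)$. The two distributions of $(\omega,i,\Pi,\Gamma)$ must then have total variation distance at least $1/3-o(1)$. By Lemmas~\ref{lem:memory} and~\ref{lem:fourier}, this distance is at most $(s/t+1)/D+5/n$.
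\end{proof}

\subsection{Proofs of Results~\ref{res:main}, \ref{res:semi} and~\ref{res:sparsifier}}

Theorem~\ref{thm:upper} and Lemma~\ref{lem:consequences} give the upper bound in Result~\ref{res:main}, and Theorem~\ref{thm:lower} gives the lower bound. Result~\ref{res:semi} follows by substituting Proposition~\ref{prop:known}, with $\delta/2$ in place of $\delta$ to absorb the logarithmic factors.

The existence statement in Result~\ref{res:sparsifier} is part of Theorem~\ref{thm:upper}. For optimality, suppose that every $n$-vertex graph has a $\gamma$-vertex-cut sparsifier with $T$ edges, where $\gamma$ is a positive integer with $\gamma+1\le n/\log^{13}n$. The first player of a one-way protocol can send such a sparsifier in $O(T\log n)$ bits. By Lemma~\ref{lem:consequences}, the second player then has a $(\gamma+1)$-approximation to load-balancing. Theorem~\ref{thm:lower} gives $T\gtrsim\MC(n,(\gamma+1)\log^{13}n)/\log^{16}n$. \qed

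\begin{remark}[Matching conductance and fastest mixing]\label{rem:mixing}
Olesker-Taylor and Zanetti~\cite{OZ22} show that matching conductance is within a constant factor of $\psi(G)$, so Results~\ref{res:main} and~\ref{res:semi} apply to it. They also show that the largest spectral gap of a reversible chain on $G$ with uniform stationary distribution is between $\Omega(\psi(G)^2/\log n)$ and $O(\psi(G))$. Since $h$ in Lemma~\ref{lem:gap} is polylogarithmic, both lower bounds also hold for approximating this gap.
\end{remark}

\appendix
\section{Deferred Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:normal}}

Let $\beta_0=4p\beta\le n$, and take a $\beta_0$-Matching-Contractor with $n$ clients and $m_0=\MC(n,\beta_0)$ edges. A matching with fewer than $\beta_0$ edges has $Y_i=\emptyset$, so its clients have no other edges. Such matchings contain at most $n$ edges in total. If $m_0\ge2n$, delete them. Otherwise replace the whole graph by one matching of size $n$. Either way, at least $m_0/2$ edges remain, and every matching has size at least $\beta_0$.

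Split the clients into $p$ groups of size at most $N$. Classify each matching by the interval $[r,2r)$ that contains its size, where $r\in\{\beta_0,2\beta_0,4\beta_0,\dots\}$, and by a group that contains at least a $1/p$ fraction of its clients. Some class has $t_0$ matchings with $t_0r\gtrsim m_0/(p\log n)$. Keep only this class, and from each of its matchings keep $k_0=\lceil r/p\rceil$ edges whose clients lie in the group. Now
\[
4\beta\le k_0\le N\qquad\text{and}\qquad|Y_i|\le\frac{2r}{\beta_0}\le\frac{k_0}{2\beta}.
\]

Map the servers independently and uniformly to $[8N]$. Call an edge of $M_i$ \emph{bad} if its server has the same image as another server in $R(M_i)\cup Y_i$. This has probability at most $1/4$. So with probability at least $1/2$, at most half of $M_i$ is bad. Fix a map for which this holds for at least $t_0/2$ matchings. From each of these keep $k=\lceil k_0/2\rceil$ edges that are not bad, and replace the servers by their images.

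The resulting edge sets are matchings. They are also edge-disjoint. Indeed, if $(c,v)\in M_i$ and $(c,v')\in M_j$ are kept and $j\ne i$, then $v'\in Y_i\setminus\{v\}$, so the two images differ. Finally, the image of $Y_i$ has size at most $k/\beta$, and the number of edges is at least $t_0r/(4p)\gtrsim m_0/(p^2\log n)$. \qed

\subsection{Proof of Lemma~\ref{lem:gadget}}

Let $J=\xi_1+\dots+\xi_{2q}-q$, where the $\xi_j$ are independent uniform bits. To sample $Z_\theta$, condition on $J\equiv\theta\pmod2$ and output a uniform string of length $q^2$ and Hamming weight $J^2$. The zero string is impossible when $\theta=1$. When $\theta=0$, it has probability $2\binom{2q}{q}4^{-q}\ge1/\sqrt q$.

Given $J$, the probability that $u<q$ specified coordinates all equal $1$ is a polynomial of degree $u$ in $J^2$. It is therefore a polynomial of degree less than $2q$ in the $\xi_j$. Conditioning on parity leaves any $2q-1$ of these bits uniform, so the mean of this polynomial does not depend on $\theta$. By inclusion--exclusion, these probabilities determine all marginals on fewer than $q$ coordinates. \qed

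\subsection{Proof of Lemma~\ref{lem:memory}}

Write $\mathrm I(\cdot\,;\cdot)$ for mutual information. Since the strings are independent,
\[
\E\big[\log\rho(x^{(i)})\big]=\frac1t\sum_{j=1}^t\mathrm I\big(x^{(j)};\Pi\big)\le\frac1t\,\mathrm I\big(x^{(1)},\dots,x^{(t)};\Pi\big)\le\frac st.
\]
The negative part of $\log\rho(x^{(i)})$ has mean at most $1$, because $u\log(1/u)\le1$ for $0<u\le1$. The positive part thus has mean at most $s/t+1$, and Markov's inequality completes the proof. \qed

\end{document}
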